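# Liouville–Green solutions of linear differential systems and their uniform computation in quasi-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear differential systems with rational coefficients are considered, with no restriction on the size of the parameters or on the turning points. Exact fundamental solutions of Liouville–Green form are constructed on discs avoiding a finite set, whose size is polynomial in the dimension and the degree. From these a deterministic algorithm is derived which solves initial value problems with backward error $2^{-n}$ in $n(s\log n)^{O(1)}$ bit operations. Here $s$ is the sum of the dimension, the degree and the logarithm of the height. The cost is thus optimal in the precision up to logarithms, and polynomial in the length of all the other data. Forward error bounds follow for stable initial and boundary value problems, and for Nield–Kuznetsov functions and their finite Laplace transforms.

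**Key words.** WKB methods, turning points, holonomic functions, bit complexity, parabolic cylinder functions

**AMS subject classifications.** 34E20, 34M60, 33F05, 65Y20

## 1. Introduction

The Nield–Kuznetsov function $N_W(a,x)$ is determined by
$$y''+\left(\tfrac14x^2-a\right)y=-1,\qquad y(0)=y'(0)=0. \tag{1.1}$$
Dunster [8] expands this function, and Laplace transforms of parabolic cylinder functions, in terms of Airy and Scorer functions. His motive is that they are hard to compute when $a$ is large. The same motive lies behind much of uniform asymptotics, and it raises a general question. Can the solutions of every such equation be computed to any accuracy essentially as fast for large parameters as for fixed ones?

We answer this for the system
$$y'=A(x)y,\qquad A=P/q\qquad(0\le x\le1). \tag{1.2}$$
The entries of the $r\times r$ matrix $P$, and the scalar $q$, are polynomials of degree at most $d$. Their coefficients are Gaussian integers of modulus at most $2^h$, where $d,h\ge1$, and $q$ has no zero on $[0,1]$. We put
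$$s=r+d+h.$$
Scalar equations of any order, rational forcing terms, and long complex segments all reduce to (1.2). A parameter or argument enters $s$ only through its number of digits.

For a *fixed* equation, Chudnovsky and Chudnovsky [6] and van der Hoeven [16] compute $n$ bits of a solution in time $n(\log n)^{O(1)}$. They sum Taylor series by binary splitting. When the equation varies, the number of terms needed can be as large as $2^h$, so the method is exponential in $s$. See [7, 10] for hypergeometric series with varying parameters. Asymptotic expansions [8, 14] do cope with large parameters. But they give limited accuracy at a given parameter value, and each arrangement of turning points needs its own analysis.

The closest numerical work is that on stiff boundary value problems [12] and on phase function methods [1, 4, 9]. In particular, Hu and Bremer [9] treat systems whose eigenvalues are distinct away from finitely many points. Their experiments show a cost independent of the frequency, and an accuracy that deteriorates as the dimension grows. These works do not bound the bit complexity of (1.2).

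Our main result, Theorem 5.1, solves the initial value problem for (1.2) in
$$n\,(s\log n)^{O(1)} \tag{1.3}$$
bit operations, with absolute constants. The output is the exact solution of a system whose matrix is within $2^{-n}$ of $A$. The eigenvalues may coalesce in any way, $A$ need not be diagonalizable, and the dimension is part of the input. The quasi-linear bound of [6, 16] therefore holds uniformly over all equations, at a cost polynomial in their length.

In section 2 we construct exact solutions of Liouville–Green (LG) form from the associated system $X'=[A,X]$. That this system governs turning points was suggested by the criteria of André [3] and Kedlaya [11] for formal connections. Our estimates use frozen coefficients and Olver's progressive paths [14]. In section 3 the phases are computed to low accuracy, independently of $n$. In section 4 the amplitudes are computed to high accuracy. As in the methods of Levin [13] and of [9], they are singled out by being slowly varying. We do this with a Gram matrix, to which binary splitting applies. Section 5 contains the main theorem and its consequences.

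Throughout, norms are Euclidean, $\|\cdot\|_F$ is the Frobenius norm, and $C$ denotes an effective absolute constant that may change between occurrences. We use three standard facts.

- Exact linear algebra over $\mathbb Q(i)$ and $\mathbb Q(i)[x]$ takes polynomial time.
- The zeros of a polynomial can be approximated in polynomial time [15].
- Arithmetic, $\pi$, $\log 2$, and the exponential on bounded sets cost $n(\log n)^{O(1)}$ at precision $n$ [5].

## 2. Fundamental solutions of Liouville–Green form

In this section $P$ and $q\not\equiv0$ may have arbitrary complex coefficients. Let $\Omega$ be the closed rhombus with vertices $\pm1$ and $\pm i\theta$. We begin with a two-point bound for scalar equations. Its constant does not depend on the size or the separation of the characteristic roots.

**Lemma 2.1.** *Let $0<\theta\le1/(64m)$, and let $\mu_1(\zeta),\dots,\mu_m(\zeta)$ be analytic on $\Omega$. Write $\mu_k=\mu_k(0)$ and $\varrho_k=\theta(1+|\mu_k|)$, and suppose that*
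$$|\Re\mu_k|\ge8\theta|\mu_k|,\qquad|\mu_k(\zeta)-\mu_k|\le\frac{\varrho_k}{4m^2}\quad(\zeta\in\Omega). \tag{2.1}$$
*Put $p(\zeta,\xi)=\prod_k\{\xi-\mu_k(\zeta)\}=\sum_ja_j(\zeta)\xi^j$ and $L=\sum_ja_j(\zeta)\partial^j$. Then every solution of $Lf=0$ satisfies*
$$\max_\Omega|f|\le\theta^{-Cm}J,\qquad J=\max_{0\le j<m}|f^{(j)}(\pm1)|.$$

*Proof.* Let $T_\pm$ be the Taylor polynomial of degree $m-1$ of $f/(1\pm\zeta)^m$ at $\pm1$, and let $T=(1+\zeta)^mT_++(1-\zeta)^mT_-$. Then $u=f-T$ vanishes to order $m$ at $\pm1$. Also $|T^{(j)}|\le(2m)^{Cm}J$ on $\Omega$ for $j\le m$. Put $p_0(\xi)=p(0,\xi)$ and $g=p_0(\partial)u$.

Let $\Gamma$ be the boundary of the union of the discs $|\xi-\mu_k|<\varrho_k$. To each component of this union we attach a vertex $\alpha=\pm1$ such that
$$\int_\alpha^\zeta|e^{\xi(\zeta-t)}|\,|dt|\le\frac1{\varrho_k}\qquad(\zeta\in\Omega,\ |\xi-\mu_k|=\varrho_k) \tag{2.2}$$
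for each disc of the component. The path is straight. There are two cases.

Suppose that all centers in the component have $|\mu_k|\ge1$. Then $\varrho_k\le2\theta|\mu_k|$, so the component misses the imaginary axis. If it lies on the left, take $\alpha=-1$. The unit direction $\upsilon$ of the path has $|\upsilon-1|\le\theta$. Hence $\Re(\xi\upsilon)\le-7\theta|\mu_k|+\varrho_k\le-\varrho_k$, which gives (2.2). On the right take $\alpha=1$.

Suppose instead that some center has modulus less than 1. The values of $1+|\mu_k|$ for overlapping discs have ratio at most $(1+\theta)/(1-\theta)$. So $1+|\xi|\le2e^{3m\theta}<9/4$ on the component. For either choice of $\alpha$ the integral is at most $2e^{5/2}<25<1/\varrho_k$.

Now let $v_\xi$ be the result of applying to $u$ the polynomial $\{p_0(\partial)-p_0(\xi)\}/(\partial-\xi)$ in $\partial$. Then $v_\xi(\pm1)=0$ and $v_\xi'-\xi v_\xi=g-p_0(\xi)u$. For any polynomial $p_1$ of degree less than $m$, Hermite's interpolation formula gives
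$$p_1(\partial)u(\zeta)=\frac1{2\pi i}\oint_\Gamma\frac{p_1(\xi)}{p_0(\xi)}v_\xi(\zeta)\,d\xi=\frac1{2\pi i}\oint_\Gamma\frac{p_1(\xi)}{p_0(\xi)}\int_\alpha^\zeta e^{\xi(\zeta-t)}g(t)\,dt\,d\xi .$$
The term containing $p_0(\xi)u$ has dropped out, by Cauchy's theorem on each component. From (2.2),
$$|p_1(\partial)u(\zeta)|\le m\max_\Gamma|p_1/p_0|\,\max_\Omega|g|. \tag{2.3}$$

On $\Gamma$ we have $|\xi-\mu_k|\ge\varrho_k$ for every $k$. Thus (2.1) gives $|p(\zeta,\xi)/p_0(\xi)-1|\le1/(2m)$ there. Fix $\zeta$ and take $p_1=p_0-p(\zeta,\cdot)$. Since $g(\zeta)=p_1(\partial)u(\zeta)-LT(\zeta)$, we obtain
$$\max_\Omega|g|\le2\max_\Omega|LT|\le2(2m)^{Cm}J\,(2/\theta)^m\prod_k\varrho_k .$$
Finally take $p_1=1$ in (2.3), and use $|p_0|\ge\prod_k\varrho_k$ on $\Gamma$. ∎

We apply this to the entries of solutions of
$$X'=[A,X]=AX-XA. \tag{2.4}$$
From now on
$$\theta=\frac1{64r^4},\qquad\omega_l=1+\frac{il}{r^4}\quad(l=0,1,\dots,r^4).$$

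Write (2.4) as $\mathbf x'=q^{-1}\mathcal P\mathbf x$ in dimension $r^2$, and let $f=L_0\mathbf x$ be one entry. Then $f^{(k)}=q^{-k}L_k\mathbf x$, where
$$L_{k+1}=qL_k'-kq'L_k+L_k\mathcal P,\qquad\deg L_k\le kd .$$
Take the least $m\le r^2$ for which the rows $L_0,\dots,L_m$ are dependent over $\mathbb C(x)$. Cramer's rule gives $\sum_kc_kL_k=0$, where the $c_k$ are signed minors and $c_m\not\equiv0$. So $f$ satisfies the scalar equation with symbol
$$F(x,\xi)=\sum_{k=0}^mc_k(x)q(x)^k\xi^k,\qquad\deg_xF\le\Delta:=dr^4 .$$

Let $Z$ consist of the zeros of $q$ and, for each of the $r^2$ symbols $F$, the zeros of the following polynomials in $x$:

- the highest and the lowest nonzero coefficient of $F$;
- the first principal subresultant coefficient of $F$ and $\partial F/\partial\xi$ that is not identically zero.

Then $Z$ has at most $5dr^8$ points. It will play the part of the set of turning points.

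**Lemma 2.2.** *Suppose that*
$$\operatorname{dist}(x_0,Z)\ge2^{15}dr^{12}\rho>0, \tag{2.5}$$
*and let $\beta=\rho\max_{|x-x_0|\le3\rho}\|A(x)\|$. Then for some $l$ the following holds in the variable $\zeta$ given by $x=x_0+\rho\omega_l\zeta$. There is a fundamental matrix $Y$ of (1.2), with columns $y_j$ and with rows $z_j$ of $Y^{-1}$, whose projectors $\Pi_j=y_jz_j$ are orthogonal projectors at $\zeta=\pm1$ and satisfy*
$$\max_\Omega\|\Pi_j\|\le M_0:=\{2r(1+\beta)\}^{Cr^2}. \tag{2.6}$$

*Proof.* Let $R=2^{15}dr^{12}\rho$. On $|x-x_0|<R$ each symbol has constant degree and a constant number of distinct roots. Its roots $\lambda(x)$ are therefore analytic there, and each is identically zero or has no zero.

A nonconstant root satisfies an irreducible factor of $F$, so it takes each value at most $\Delta$ times. Hence the image of $\log\lambda$ contains no disc of radius greater than $\pi\Delta$. By Bloch's theorem [2], the image of $|x-x_1|<R_1$ under an analytic function $f$ contains a disc of radius $R_1|f'(x_1)|/4$. It follows that $|\lambda'/\lambda|\le8\pi\Delta/R$ for $|x-x_0|\le R/2$. For every root this yields
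$$|\lambda(x)-\lambda(x_0)|\le\frac{\theta}{4r^4}|\lambda(x_0)|\qquad(|x-x_0|\le2\rho).$$

There are at most $r^4$ roots in all. The $r^4+1$ arguments of the $\omega_l$ lie in $[0,\pi/4]$ and are at least $1/(2r^4)$ apart. Since $\arcsin8\theta<1/(4r^4)$, each root violates $|\Re\{\omega_l\lambda(x_0)\}|\ge8\theta|\omega_l\lambda(x_0)|$ for at most one $l$. So for some $l$ all the functions $\mu_k(\zeta)=\rho\omega_l\lambda_k(x)$ satisfy (2.1).

Now take a singular value decomposition of the transition matrix from $\zeta=-1$ to $\zeta=1$. It provides solutions $y_1,\dots,y_r$ that are mutually orthogonal at *both* points. The $\Pi_j$ solve (2.4) and have norm 1 at $\zeta=\pm1$. By Gronwall's inequality $\|\Pi_j\|\le e$ within distance $1/(1+4\beta)$ of these points. So their $k$th derivatives at $\pm1$ are at most $e\,k!(1+4\beta)^k$. Lemma 2.1, applied to each entry, gives (2.6). ∎

The main result of this section follows.

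**Theorem 2.3.** *Under condition (2.5), the system (1.2) has on $|x-x_0|\le\frac12\theta\rho$ an exact fundamental matrix*
$$Y=W\operatorname{diag}(e^{S_1},\dots,e^{S_r})$$
*with $W$ and $S_j$ analytic. Each column of $W$ has norm at most 1, and each row of $W^{-1}$ has norm at most $M_0$.*

*Proof.* The disc $|x-x_0|\le\frac34\theta\rho$ lies in the image of $\Omega$. Choose $S_j$ inside it so that $\Re S_j$ is the harmonic function with boundary values $\log\|y_j\|$. The functions $\log\|y_j\|-\Re S_j$ and $\log\|z_j\|+\Re S_j$ are subharmonic. On the boundary they are at most $0$ and $\log M_0$ respectively, because $\|y_j\|\,\|z_j\|=\|\Pi_j\|$. The maximum principle completes the proof. ∎

## 3. Computation of the phases

We return to the integer data of (1.2). A Gaussian rational is called *short* if it has $s^{O(1)}$ bits.

**Lemma 3.1.** *There is an integer $b=s^{O(1)}$ such that $\|A\|,|1/q|\le2^b$ within distance $2^{-b}$ of $[0,1]$. In time $s^{O(1)}$ one can partition $[0,1]$ into $s^{O(1)}$ intervals $[x_0-\ell,x_0+\ell]$ with short endpoints, each of one of two types:*

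(a) *$32\ell\le2^{-b}$;*

(b) *$\rho:=256\ell/\theta$ is at most 1 and satisfies (2.5).*

*For type (b), $\|A\|$ and $|1/q|$ are at most $2^{s^{O(1)}}$ on $|x-x_0|\le3\rho$.*

*Proof.* The minimum of $q\bar q\in\mathbb Z[x]$ on $[0,1]$ is either an endpoint value, and so at least 1, or a nonzero root $v$ of $\operatorname{Res}_x((q\bar q)',v-q\bar q)$. This resultant has short integer coefficients. So the minimum is at least $2^{-s^{O(1)}}$, and $b$ exists.

The polynomials defining $Z$ are given by determinants of polynomial size. We compute them, and approximate $Z$ to within $2^{-b}$. Then we bisect until (a) holds or the approximations certify (b). An interval is bisected only if $\ell>\theta/256$ or $\operatorname{dist}(x_0,Z)\le s^{O(1)}\ell$. So each of the $O(b)$ generations has $s^{O(1)}$ members.

For type (b), the zeros of $q$ are at least $6\rho$ from $x_0$. Hence $|q(x)|\ge2^{-d}|q(x_0)|$ for $|x-x_0|\le3\rho$. ∎

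On each interval we put $x=x_0+\ell t$, so that (1.2) becomes
$$\frac{dy}{dt}=B(t)y,\qquad B=\ell A. \tag{3.1}$$
For type (b), Theorem 2.3 applies on $|t|\le128$ with $M_0\le2^{s^{O(1)}}$.

Two auxiliary results are needed. The first is classical.

**Lemma 3.2.** *Let $2\le R\le32$ and $M\ge e$. Let $f$ be analytic on $|t|\le R$, with $|f|\le M$ and $|f(0)|\ge1/M$. There is an exceptional set of at most $C\log M$ points such that*
$$|f'(t)/f(t)|\le C\eta^{-1}\log M,\qquad|f(t)|\ge\eta^{C\log M}$$
*whenever $0<\eta\le\frac12$, $|t|\le\frac34R$, and $t$ is at distance at least $\eta$ from that set.*

*Proof.* By Jensen's formula $f$ has at most $C\log M$ zeros in $|t|<\frac78R$. These form the exceptional set. Their Blaschke product $f_0$ for that disc satisfies both bounds, factor by factor. For $f/f_0$, apply Harnack's inequality and its gradient form to the nonnegative harmonic function $\log(M|f_0/f|)$. ∎

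The second will supply a solution of (2.4) with simple eigenvalues, without random choices.

**Lemma 3.3.** *Let $\mathcal H$ be a given rational, real-linear map on the Hermitian $r\times r$ matrices, with $\|\mathcal H\Xi\|_F\le2\|\Xi\|_F$. Suppose there exist orthogonal projectors $E_1,\dots,E_r$ of rank one, with sum $I$, such that $\|\mathcal HE_j-E_j\|\le1/(8r)$. Then in polynomial time one can find a rational Hermitian $\Xi$, with $\|\Xi\|_F\le1$, such that the eigenvalues of $\mathcal H\Xi$ are at least $(2r)^{-Cr}$ apart.*

*Proof.* Let $\Xi_\nu$ run through the basis $e_{jj}$, $e_{jk}+e_{kj}$, $i(e_{jk}-e_{kj})$, and put $K_\nu=\mathcal H\Xi_\nu$. Then $\|K_\nu\|\le3$.

Let $Q$ be any orthogonal projector of rank at least 2. Some $QE_jQ$ has rank one and trace at least $2/r$, so its distance from $\mathbb RQ$ is at least $1/r$. The coordinates of $E_j$ in our basis are at most 1 in modulus. Therefore
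$$\operatorname{dist}(QK_\nu Q,\mathbb RQ)\ge1/(2r^3)\quad\text{for some }\nu. \tag{3.2}$$

Let $\gamma=c/r^4$, where $c$ is a small positive rational constant. Suppose that $H=\mathcal H\Xi$ has $k<r-1$ gaps of size at least $g=\gamma^{2k}$ between consecutive eigenvalues. Initially $\Xi=0$ and $k=0$. We claim that $H$, or one of the matrices $H'=H+\gamma gK_\nu$, has $k+1$ gaps of size at least $2\gamma^2g$.

Suppose not. By Weyl's inequality the $k$ given gaps remain at least $g-6\gamma g$. So every other gap is below $2\gamma^2g$ for all these matrices. The given gaps divide the eigenvalues into groups, one of which has at least two members. Let $Q,Q'$ be the spectral projectors of $H,H'$ for this group, and let $\lambda,\lambda'$ be its least eigenvalues.

Then $|\lambda'-\lambda|\le3\gamma g$. Integrating the resolvents round $|z-\lambda|=g/2$ gives $\|Q-Q'\|\le C\gamma$. Moreover
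$$\gamma g\,QK_\nu Q'=Q(H'-H)Q'=(\lambda'-\lambda)QQ'+O(r\gamma^2g).$$
So every $QK_\nu Q$ is within $Cr\gamma$ of $\mathbb RQ$. This contradicts (3.2) when $c$ is small, and proves the claim.

By approximating eigenvalues we find a candidate with $k+1$ gaps of size at least $\gamma^2g$, and update $\Xi$. After $r-1$ steps we are done, and $\|\Xi\|_F\le\sqrt2\sum_k\gamma^{2k+1}\le1$. ∎

In the rest of the paper $N\ge3$ is a truncation parameter, and we write
$$\alpha\lesssim\alpha'\quad\text{for}\quad\alpha\le2^{(s\log N)^C}\alpha' .$$
A quantity of norm $\lesssim\alpha$ is denoted by $O^*(\alpha)$. For any fixed $C$ we have $(s\log N)^C<N/2$ once $N$ exceeds a suitable fixed power of $s$. We always assume that $N$ is this large, for each of the finitely many constants that occur.

**Theorem 3.4.** *For each interval of Lemma 3.1 one can compute, in time $s^{O(1)}$, a list $\mathcal L\subset\mathbb Q(i)[t]$ with the following property. The system (3.1) has a basis of exact solutions*
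$$w_j(t)\exp\int_0^t\sigma_j,\qquad\sigma_j\in\mathcal L\quad(j=1,\dots,r),$$
*such that the matrix $(w_1,\dots,w_r)$ and its inverse are bounded by $2^{s^{O(1)}}$ on $|t|\le8$.*

*Proof.* For type (a) take $\mathcal L=\{0\}$. For type (b) we describe a computation that depends on four indices, each with $s^{O(1)}$ possible values. We run it for all values, abandon any run that exceeds the time bound valid for correct values, and list all outputs. Superfluous members of $\mathcal L$ do no harm. The first index is the $l$ of Lemma 2.2, and we take $N$ to be a fixed large power of $s$.

*Step 1: a chain of discs.* Put
$$\tau_k=(1-\tfrac18\theta)^k,\qquad u_k=\frac{4(\zeta+1-\tau_k)}{\theta\tau_k}\qquad(0\le k\le K),$$
where $K=O(N/\theta)$ is least with $\tau_K\le2^{-N}$. The disc $|u_k|\le2$ lies in $\Omega$. The point $u_{k+1}=0$ is $u_k=-\frac12$. The disc $|u_0|\le\frac12$ contains $|t|\le32$.

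Consider tuples $\mathbf X=(H,X_0,\dots,X_K)$, where $H$ is Hermitian and $X_k$ is a matrix polynomial in $u_k$ of degree less than $N$. Let $\|\mathbf X\|$ be the Euclidean norm of all the coefficients. Let $\mathcal D\mathbf X$ list the coefficients of
$$q\frac{dX_k}{du_k}-\frac{dx}{du_k}[P,X_k]\quad(k\le K),\qquad X_k(-\tfrac12)-X_{k+1}(0)\quad(k<K),\qquad X_K(0)-H .$$

Let $E_j$ be the value of $\Pi_j$ at $\zeta=-1$. Take $H=E_j$, and let the $X_k$ be the truncated Taylor series of $\Pi_j$. By (2.6) and Cauchy's estimates, this tuple has $\|\mathbf X\|\le M$ and $\|\mathcal D\mathbf X\|\le M2^{-N}$, for a known integer $M\lesssim1$.

*Step 2: least squares.* For Hermitian $\Xi$ let $\mathbf X(\Xi)$ minimize
$$\|H-\Xi\|_F^2+(16rM)^{-2}\left(\|\mathbf X\|^2+4^N\|\mathcal D\mathbf X\|^2\right),$$
and let $\mathcal H\Xi$ be its first component. These real-linear maps are computed exactly in polynomial time.

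Comparison with the tuples of Step 1 gives $\|\mathcal HE_j-E_j\|\le1/(8r)$. Comparison with the zero tuple gives
$$\|\mathcal H\Xi\|_F\le2\|\Xi\|_F,\qquad\|\mathbf X(\Xi)\|\lesssim\|\Xi\|_F,\qquad\|\mathcal D\mathbf X(\Xi)\|\lesssim2^{-N}\|\Xi\|_F .$$
Choose $\Xi$ by Lemma 3.3, fix $\mathbf X=\mathbf X(\Xi)$, and let $g=(2r)^{-Cr}$ be the resulting bound for the gaps of $H$.

On $|u_k|\le\frac12$ the matrix $X_k$ is $O^*(1)$ and satisfies (2.4), written in the variable $u_k$, with residual $O^*(2^{-N})$. So $d(\operatorname{tr}X_k^j)/du_k=O^*(2^{-N})$ for $j\le r$. Write $X(t)$ for $X_0$. Following the chain and using Newton's identities, we see that for $|t|\le32$ the characteristic polynomial of $X(t)$ is within $O^*(2^{-N})$ of that of $H$.

By Rouché's theorem, the circle of radius $g/4$ about the $\nu$th eigenvalue of $H$ encloses exactly one eigenvalue of $X(t)$. By Cramer's rule the resolvent $\mathcal R$ of $X(t)$ is $O^*(1)$ on this circle. So the spectral projectors $Q_\nu(t)$ are analytic, of rank one, and $O^*(1)$. They have sum $I$, and
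$$Q_\nu'-[B,Q_\nu]=\frac1{2\pi i}\oint\mathcal R\,(X'-[B,X])\,\mathcal R\,dz=O^*(2^{-N}). \tag{3.3}$$

*Step 3: values of a phase.* Fix $j$, and let $z$ be the $j$th row of $W^{-1}$ in Theorem 2.3. Then $1\le\|z\|\lesssim1$ and $z'=S_j'z-zB$, with derivatives now taken in $t$. There are indices $\nu$ and $a$ such that, for $Q=Q_\nu$, the row $c=zQ$ has $|c_a(0)|\ge r^{-2}$. These are the second and third indices.

By (3.3), $c'=S_j'c-cB+O^*(2^{-N})$. Since $Q$ has rank one, wherever $c_a\ne0$ we have
$$\psi:=\frac{(Q^*QB)_{aa}}{(Q^*Q)_{aa}}=\frac{(cB)_a}{c_a}=S_j'-\frac{c_a'}{c_a}+\frac{O^*(2^{-N})}{c_a}. \tag{3.4}$$
The first expression involves only known quantities. Its denominator is at least $|c_a|^2/\|z\|^2$.

Apply Lemma 3.2 to $c_a$, with $R=32$ and $\eta=N^{-2}$. There are fewer than $N$ exceptional points, and each is within $\eta$ of at most one of the nodes
$$16\exp\{2\pi i(kN+\kappa)/N^2\}\qquad(0\le k,\kappa<N).$$
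So for some $\kappa$, our last index, all $N$ corresponding nodes are at least $\eta$ from the exceptional set. At these nodes $1/|c_a|\lesssim1$, and (3.4) gives $|\psi-S_j'|\le N^3$. We can compute $\psi$ there to within 1 in polynomial time, obtaining $Q$ from the eigenvalues of $X(t)$ by Lagrange's formula.

*Step 4: interpolation.* From $\operatorname{diag}(S_j')=W^{-1}(BW-W')$ we have $|S_j'|\lesssim1$ on $|t|\le32$. Hence on $|t|\le16$ the function $S_j'$ is within 1 of a polynomial of degree less than $N$. Interpolate the computed values by the discrete Fourier transform, and round the coefficients of the powers of $t/16$. The resulting polynomial $\sigma_j$ satisfies
$$|\sigma_j-S_j'|\le CN^4=s^{O(1)}\qquad(|t|\le16).$$
Take for $w_j$ the $j$th column of $W$ multiplied by $\exp\int_0^t(S_j'-\sigma_j)$. ∎

## 4. Computation of the amplitudes

The phases just found are crude, but they are short and do not depend on $n$. So the amplitudes satisfy exact equations $w'=(B-\sigma)w$ with short coefficients. We first record the binary splitting method of [6, 16], extended to a sum of squares.

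**Lemma 4.1.** *Let $T(u)=\sum_kT_ku^k$ be the $r\times r$ solution of $\hat qT'=\hat PT$ with $T_0=I$, where $\hat q(0)\ne0$ and the polynomials $\hat q,\hat P$ have degree $D\le s^{O(1)}$. Suppose that their Gaussian integer coefficients, and a Gaussian rational $u$, have at most $\kappa\ge2$ bits. Then for any $m\ge1$ the sums*
$$\sum_{k<m}T_ku^k\qquad\text{and}\qquad\sum_{k<m}T_k^*T_k$$
*can be computed exactly in $m\kappa\{s\log(m\kappa)\}^{O(1)}$ bit operations.*

*Proof.* With $T_k=0$ for $k<0$, we have
$$(k+1)\hat q_0T_{k+1}=\sum_{j=0}^D\{\hat P_j-(k-j)\hat q_{j+1}\}T_{k-j}.$$
Stack $T_k,\dots,T_{k-D}$ into $\mathbf T_k$, so that $\mathbf T_{k+1}=C_k\mathbf T_k$ and $T_k=J\mathbf T_k$. Define
$$C_{kl}=C_{l-1}\cdots C_k,\qquad F_{kl}=\sum_{k\le j<l}u^{j-k}JC_{kj},\qquad G_{kl}=\sum_{k\le j<l}C_{kj}^*J^*JC_{kj}.$$
For $k<j<l$,
$$C_{kl}=C_{jl}C_{kj},\qquad F_{kl}=F_{kj}+u^{j-k}F_{jl}C_{kj},\qquad G_{kl}=G_{kj}+C_{kj}^*G_{jl}C_{kj}.$$

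The product $\delta_{kl}=\prod_{k\le j<l}(j+1)\hat q_0$ is a denominator for $C_{kl}$. Likewise $|\delta_{kl}|^2$ is one for $G_{kl}$, and $\delta_{kl}$ times the $(l-k)$th power of a denominator of $u$ is one for $F_{kl}$. These integers and the numerators have $O((l-k)(\kappa+\log ms))$ bits. Bisect the range $[0,m)$ recursively. Each of the $O(\log 2m)$ levels is then within the stated cost. ∎

**Theorem 4.2.** *Let $N\ge s^C$. On each interval of Lemma 3.1 there is a matrix*
$$\tilde Y(t)=\tilde W(t)\operatorname{diag}\Big(\exp\int_0^t\tilde\sigma_j\Big),\qquad\tilde\sigma_j\in\mathcal L,$$
*with $\tilde W$ a polynomial, such that for $-1\le t\le1$*
$$\|\tilde W\|+\|\tilde W^{-1}\|\lesssim1,\qquad\tilde Y'\tilde Y^{-1}=B+O^*(2^{-N}). \tag{4.1}$$
*The $\tilde\sigma_j$, and the exact value of $\tilde W$ at any short point, can be computed in $N(s\log N)^{O(1)}$ bit operations.*

*Proof.* For $\sigma\in\mathcal L$, let $\sum_kT_k(t/4)^k$ solve $T'=(B-\sigma)T$ with $T_0=I$. Define
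$$G_\sigma=\sum_{k<N}T_k^*T_k\ge I,\qquad U_\sigma(t)=\sum_{k<N}T_kG_\sigma^{-1}(t/4)^k .$$
We shall select the columns of $\tilde W$ from those of the $U_\sigma$.

Let $v=\sum_kv_k(t/4)^k$ be the $a$th column of $U_\sigma$. Then $\sum_k\|v_k\|^2=(G_\sigma^{-1})_{aa}\le1$. The polynomial $q\{v'-(B-\sigma)v\}$ vanishes to order $N-1$ at $t=0$. Its coefficients in powers of $t/4$ have norms with sum $\lesssim1$. Thus *every* such column satisfies
$$\|v\|\le2,\qquad v'=(B-\sigma)v+O^*(2^{-N})\qquad(|t|\le2). \tag{4.2}$$

Next let $\mathbf e$ be any unit vector. By Theorem 3.4 there is a $j$ with $|\mathbf e^*w_j(0)|\gtrsim1$. For $G=G_{\sigma_j}$, Parseval's identity on $|t|=4$ gives $w_j(0)^*Gw_j(0)\lesssim1$. By the Cauchy–Schwarz inequality,
$$\|\mathbf e^*U_{\sigma_j}(0)\|\ge\mathbf e^*G^{-1}\mathbf e\ge\frac{|\mathbf e^*w_j(0)|^2}{w_j(0)^*Gw_j(0)}\gtrsim1 .$$
So for every proper subspace of $\mathbb C^r$, some column has its value at $t=0$ at distance $\gtrsim1$ from that subspace.

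Choose $r$ columns successively, each time maximizing the distance of $v(0)$ from the span of the values already chosen. These columns form $\tilde W$, and their polynomials $\sigma$ are the $\tilde\sigma_j$. Then $D=\det\tilde W$ has $|D(0)|\gtrsim1$. The cost is that of $s^{O(1)}$ applications of Lemma 4.1, followed by $s^{O(1)}$ exact operations on numbers with $N(s\log N)^{O(1)}$ bits.

It remains to bound $D$ below on $[-1,1]$. From (4.2),
$$|D|\le2^r,\qquad D'=\varphi D+O^*(2^{-N})\quad(|t|\le2),\qquad\varphi=\operatorname{tr}B-\sum_j\tilde\sigma_j .$$
Apply Lemma 3.2 to $D$ with $R=2$. Some circle $|t|=R_1\in[1,\frac32]$ stays at distance $(s\log N)^{-C}$ from the exceptional set. On it $|\varphi|\le(s\log N)^C$, and by the maximum principle the same holds inside. Integration of the equation for $D$ gives
$$D(t)\exp\Big(-\int_0^t\varphi\Big)=D(0)+O^*(2^{-N})\qquad(|t|\le1).$$
Hence $|D|\gtrsim1$ there, and (4.1) follows from Cramer's rule and (4.2). ∎

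*Remark 1.* The coefficients of $\tilde W$ occupy about $N^2$ bits or more. The algorithm never lists them.

## 5. Initial and boundary value problems

Solutions may be doubly exponentially large or small in $s$. We therefore return vectors in the form $2^k\mathbf m$, where $k$ is an integer written in binary and $\mathbf m\in\mathbb Z[i]^r$. Our main result is as follows.

**Theorem 5.1.** *There is a deterministic algorithm with the following property. Its input is a system (1.2), an integer $n\ge2$, a vector $y_0\in\mathbb Z[i]^r$ with entries of at most $n$ bits, and a point $x^*\in[0,1]\cap2^{-n}\mathbb Z$. In*
$$n\,(s\log n)^{O(1)}$$
*bit operations it returns the exact value $\tilde y(x^*)$ of a continuous, piecewise $C^1$ function satisfying*
$$\tilde y'=\{A(x)+E(x)\}\tilde y,\qquad\tilde y(0)=y_0,\qquad\|E(x)\|\le2^{-n}\quad(0\le x\le x^*). \tag{5.1}$$

*Proof.* We may assume $y_0\ne0$. Take $N=4n+s^C$. Let $\xi_k$ be $x^*$ truncated after $2^{k+1}b$ binary places, so that $\xi_0$ is short.

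The partition of Lemma 3.1 cuts $[0,\xi_0]$ into $s^{O(1)}$ pieces, each of length $\gtrsim1$. On a piece $[t_-,t_+]$ we apply to the current vector $y$ the matrix
$$\tilde Y(t_+)\tilde Y(t_-)^{-1}=\tilde W(t_+)\operatorname{diag}(e^{\Lambda_j})\tilde W(t_-)^{-1},\qquad\Lambda_j=\int_{t_-}^{t_+}\tilde\sigma_j .$$
The $\Lambda_j$ are short. After reduction modulo $\log2$ and $2\pi i$, each $e^{\Lambda_j}$ is found with relative error $2^{-N}$ in time $N(s\log N)^{O(1)}$.

Apply $\tilde W(t_-)^{-1}$ exactly. After each of the other two factors, round to $N$ bits relative to the largest component. By (4.1) the result is $(I+\Delta)\tilde Y(t_+)\tilde Y(t_-)^{-1}y$, for some matrix $\Delta=O^*(2^{-N})$. Let $\chi$ increase linearly from 0 to 1 across the piece, and define
$$\tilde y=(I+\chi\Delta)\tilde Y(t)\tilde Y(t_-)^{-1}y .$$
This joins the two computed vectors. Since $\|A\|\lesssim1$, it satisfies the equation in (5.1) with $E=O^*(2^{-N})$.

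If $\xi_0\ne x^*$, we finish by the bit-burst method of [6]. The solution matrix equal to $I$ at $\xi_k$ is bounded by $e$ on $|x-\xi_k|\le2^{-b}$. So $\lceil N/2^k\rceil$ Taylor terms give its value at $\xi_{k+1}$ with error $O(2^{-N})$. Lemma 4.1 applies with $\kappa=2^ks^{O(1)}$, and $O(\log n)$ such steps reach $x^*$.

The transition matrices within $[\xi_0,x^*]$ and their inverses are bounded by $e$. We absorb the error by a factor $I+\chi\Delta$ as before. Because $x^*-\xi_0\ge2^{-n}$, this gives $E=O^*(2^{n-N})$. In all cases $\|E\|\le2^{n-N/2}\le2^{-n}$. ∎

Let $\Phi(x,t)$ denote the transition matrix of (1.2). The backward error gives a forward error in the usual way.

**Corollary 5.2.** *Suppose that $\phi$ is continuous, $\phi(0)=0$, and*
$$\|\Phi(x,t)\|\le Ke^{\phi(x)-\phi(t)}\qquad(0\le t\le x\le1). \tag{5.2}$$
*If $2^n\ge K$, then*
$$\|\tilde y(x^*)-\Phi(x^*,0)y_0\|\le3K^22^{-n}e^{\phi(x^*)}\|y_0\| .$$

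*Proof.* Variation of constants and Gronwall's inequality give $\|\tilde y(x)\|\le eKe^{\phi(x)}\|y_0\|$. Insert this in the error $\int_0^{x^*}\Phi(x^*,t)E(t)\tilde y(t)\,dt$. ∎

If $A+A^*\le0$, then (5.2) holds with $K=1$ and $\phi=0$. In particular, let $H(x)$ be any Hermitian matrix polynomial over $\mathbb Q(i)$, given entry by entry. Then the propagator of $iy'=H(x)y$ over an exponentially long interval is computable to $n$ bits at the cost (1.3).

Recessive solutions, such as the numerically satisfactory particular solutions of [8], are more naturally obtained from boundary conditions. Consider
$$y'=Ay+f/q,\qquad R_0y(0)+R_1y(1)=g, \tag{5.3}$$
where the polynomial vector $f$ and the constants $R_0,R_1,g$ obey the same hypotheses as $P$.

**Theorem 5.3.** *Suppose that an integer $K\ge1$ is given such that*
$$\sup\|y\|\le K\left\{\sup\|y'-Ay\|+\|R_0y(0)+R_1y(1)\|\right\} \tag{5.4}$$
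*for every continuous, piecewise $C^1$ function on $[0,1]$. Then the solution of (5.3) can be evaluated at any short point, with absolute error $2^{-n}$, in $n'(s\log n')^{O(1)}$ bit operations, where $n'=n+\log_2K$.*

*Proof.* Adjoin a component with $y_{r+1}'=0$ and $y_{r+1}(0)=1$. This makes the equation homogeneous, and multiplies $K$ by at most $2^{s^{O(1)}}$. Now let $y$ have jumps at the partition points. Subtracting a step function and applying (5.4), we obtain
$$\sup\|y\|\lesssim K\left\{\sup\|y'-Ay\|+\|\mathcal By\|\right\}, \tag{5.5}$$
where $\mathcal By$ lists the jumps and $R_0y(0)+R_1y(1)$.

Take $N=4\lceil n'\rceil+s^C$ in Theorem 4.2. On each interval, subtract from each phase an integer within 1 of the maximum of its real part. For a vector $c$ with one block $c_I$ for each interval $I$, let $y_c=\tilde Yc_I$ on $I$. By (4.1),
$$\|c\|\lesssim\sup\|y_c\|\lesssim\|c\|,\qquad\|y_c'-Ay_c\|\lesssim2^{-N}\|c\| .$$
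Hence, by (5.5), the square matrix $\mathcal M:c\mapsto\mathcal By_c$ has $\|\mathcal M\|\lesssim1$ and $\|\mathcal M^{-1}\|\lesssim K$.

Compute its entries to within $2^{-N}$, and solve for zero jumps and the prescribed boundary values. The resulting $c$ has norm $\lesssim K$. Applying (5.5) to the difference between $y_c$ and the true solution bounds it by $O^*(K^22^{-N})$. Evaluation of $y_c$ completes the computation. ∎

We finish with second order equations such as (1.1), for which the stability hypothesis can be verified in general. Write $v_+=\max(v,0)$.

**Corollary 5.4.** *Let $y''=Vy+f$, where $V,f\in\mathbb Q[x]$ and $y(0),y'(0)\in\mathbb Q$. Let $X>0$ be rational and $\lambda\in\mathbb Q(i)$. Let $\Sigma$ be the total binary length of these data, with the polynomials written densely. Then $y(X)$ and $\int_0^Xe^{-\lambda x}y(x)\,dx$ can be computed in $n(\Sigma\log n)^{O(1)}$ bit operations, with errors at most*
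$$2^{-n}\exp\int_0^X\sqrt{V_+}\,dx\qquad\text{and}\qquad2^{-n}\exp\int_0^X\left(\sqrt{V_+}-\Re\lambda\right)_+dx,$$
*respectively. In particular this holds for $N_W(a,x)$, with $V=a-\frac14x^2$, uniformly for all rational $a$ and $X>0$.*

*Proof.* Put $\omega=(|V|+X^{-2})^{1/2}$. For a solution of the homogeneous equation, $\mathcal E=|y'|^2+\omega^2|y|^2$ satisfies
$$\mathcal E'\le\left(\frac{V+\omega^2}{\omega}+\frac{2|\omega'|}{\omega}\right)\mathcal E\le\left(2\sqrt{V_+}+\frac1X+\frac{2|\omega'|}{\omega}\right)\mathcal E .$$
Since $\omega$ has $O(\Sigma)$ intervals of monotonicity, $\int_0^X|\omega'|/\omega\le\Sigma^{O(1)}$.

Rescale $[0,X]$ to $[0,1]$. By variation of constants, the system for $(y,y',1)$ satisfies (5.2) with $\phi=\int\sqrt{V_+}$ and $\log K\le\Sigma^{O(1)}$. The system for
$$\Big(e^{-\lambda x}y,\ e^{-\lambda x}y',\ e^{-\lambda x},\ \int_0^xe^{-\lambda t}y\,dt\Big)$$
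then satisfies it with $\phi=\int(\sqrt{V_+}-\Re\lambda)_+$ and a constant of the same order. Clear the denominators of the initial values, and apply Corollary 5.2 with $n$ increased by $\Sigma^{O(1)}$. ∎

*Remark 2.* Theorem 5.1 needs no stability hypothesis, but it bounds the backward error. No forward accuracy is claimed when exponentially large terms cancel beyond what (5.2) or (5.4) allows. Singular endpoints are not treated. The exponent in (1.3) is large and has not been optimized, so the result is a complexity bound and not yet a practical method.

## References

[1] F. J. Agocs and A. H. Barnett, *An adaptive spectral method for oscillatory second-order linear ODEs with frequency-independent cost*, arXiv:2212.06924.

[2] L. V. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc., 43 (1938), pp. 359–364.

[3] Y. André, *Structure des connexions méromorphes formelles de plusieurs variables et semi-continuité de l'irrégularité*, Invent. Math., 170 (2007), pp. 147–198.

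[4] J. Bremer, *Phase function methods for second order linear ordinary differential equations with turning points*, arXiv:2209.14561.

[5] R. P. Brent and P. Zimmermann, *Modern Computer Arithmetic*, Cambridge University Press, 2010.

[6] D. V. Chudnovsky and G. V. Chudnovsky, *Computer algebra in the service of mathematical physics and number theory*, in Computers in Mathematics, Dekker, 1990, pp. 109–232.

[7] Z. Du and C. Yap, *Uniform complexity of approximating hypergeometric functions with absolute error*, manuscript, Courant Institute, 2009.

[8] T. M. Dunster, *Nield-Kuznetsov functions and Laplace transforms of parabolic cylinder functions*, arXiv preprint, 2021.

[9] T. Hu and J. Bremer, *A frequency-independent solver for systems of first order linear ordinary differential equations*, arXiv:2309.13848.

[10] F. Johansson, *Computing hypergeometric functions rigorously*, arXiv:1606.06977.

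[11] K. S. Kedlaya, *Good formal structures for flat meromorphic connections, I: Surfaces*, Duke Math. J., 154 (2010), pp. 343–418.

[12] H.-O. Kreiss, N. K. Nichols, and D. L. Brown, *Numerical methods for stiff two-point boundary value problems*, SIAM J. Numer. Anal., 23 (1986), pp. 325–368.

[13] D. Levin, *Procedures for computing one- and two-dimensional integrals of functions with rapid irregular oscillations*, Math. Comp., 38 (1982), pp. 531–538.

[14] F. W. J. Olver, *Asymptotics and Special Functions*, A K Peters, 1997.

[15] A. Schönhage, *The fundamental theorem of algebra in terms of computational complexity*, technical report, Universität Tübingen, 1982.

[16] J. van der Hoeven, *Fast evaluation of holonomic functions*, Theoret. Comput. Sci., 210 (1999), pp. 199–215.
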